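\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\bs}{{\boldsymbol{s}}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\ccap}{\mathsf{cap}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A Convexity Proof of the Convergence of $k$-mer Frequencies\\
in Duplication and Substitution Systems}
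\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Repeated random mutations determine the substring statistics of a growing
sequence. Lou, Schwartz, Bruck, and Farnoud proved that under tandem
duplications and substitutions the $k$-mer frequencies converge almost surely
to the null space of an explicit matrix, and that under interspersed
duplications they converge to those of an iid source. Their proof associates a
differential equation with each system and analyzes its internally chain
transitive sets. In this paper, we deduce both statements from one elementary
inequality for convex functions. The argument uses no differential equations
and no eigenvalues, and its only probabilistic tools are the strong law of
large numbers and martingale convergence. For tandem duplications, it also
shows that the frequencies converge to a single point of the null space,
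whatever the dimension of that space.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} genome is the product of a long series of mutations, and it
carries a statistical record of them. The most accessible part of this record
is the list of frequencies of its substrings of length $k$, or $k$-mers. For a
given random model of mutation, one would like to know whether these
frequencies settle down, and to which values. The answer also bounds the
entropy of the model, and hence the space needed to store the sequences it
produces.

Lou, Schwartz, Bruck, and Farnoud~\cite{lou} answered this question for two
models. A system with tandem duplications and substitutions (TDS) either
repeats a segment in place, as in
$\mathsf{G\overline{AT}C}\to\mathsf{G\overline{AT}\underline{AT}C}$, or changes
one symbol, as in $\mathsf{GATC}\to\mathsf{GA\underline{G}C}$. A system with
interspersed duplications (ID) puts the copy at an unrelated location, as in
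$\mathsf{G\overline{AT}C}\to\mathsf{G\overline{AT}C\underline{AT}}$. The main
result of~\cite{lou} has one part for each model. In a TDS system, the vector
$\bx_n$ of $k$-mer frequencies after $n$ mutations converges almost surely to
the null space of a matrix $A$ determined by the mutation
probabilities~\cite[Theorem~9]{lou}. In an ID system, the frequency of every
string converges almost surely to the product of the limiting frequencies of
its symbols~\cite[Theorem~15]{lou}.

The proof in~\cite{lou} rests on the stochastic-approximation
theorem~\cite{borkar}, which places the limit points of $\bx_n$ in an
internally chain transitive set of an ordinary differential equation (ODE).
These sets must then be identified. For TDS systems, this takes a case analysis
to find $A$, the Gershgorin circle theorem, the Jordan canonical form, and an
estimate along $\epsilon$-chains. For ID systems, it takes the solution of a
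nonlinear ODE and a second estimate along $\epsilon$-chains.

Our goal is a short, self-contained proof of both parts under the same
hypotheses. Let $\bh_n$ be the drift of $\bx_n$, defined in
Section~\ref{sec:convex}. We show that
\[
\limsup_{n\to\infty}f(\bx_n)\le\limsup_{n\to\infty}f(\bx_n+\bh_n/c)
\]
for every convex $f$ and every $c>0$. Each part then follows from a suitable
choice of $c$. For TDS systems, we choose it so that $\bx_n+\bh_n/c=P\bx_n$ for
a stochastic matrix $P$. The numbers $\limsup_n\|AP^j\bx_n\|$ are then
nondecreasing in $j$ and also tend to $0$, so they all vanish. For ID systems,
we choose it so that a given coordinate of $\bx_n+\bh_n/c$ involves only
shorter strings, and use induction. We also avoid the case analysis for $A$, by
asking which $k$-mer a given $k$-mer produces instead of listing the $k$-mers
that can produce it.

In related work, stochastic approximation has been applied to
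reverse-complement duplications~\cite{bentolila}. For mutations that replace a
symbol by a random word, spectral methods give convergence of the expected
frequencies and, under further assumptions, convergence in
probability~\cite{elishco} and a central limit theorem~\cite{koram}. The last
two papers refer to~\cite{lou} for almost sure convergence, and we know of no
other proof for TDS and ID systems. Similar linear recursions arise for
generalized P\'olya urns, which are usually embedded in branching
processes~\cite{janson}. The closest general result is that of Bravo and
Cominetti~\cite{bravo}, who prove that noisy averaged iterations of a
nonexpansive map, with deterministic step sizes, converge to a fixed point.
Their proof uses an error bound for inexact iterations and, to control the
noise, the limit-set theorem of stochastic approximation. We do not use any of
these results.

Several of our ingredients are borrowed. The counting of gained and lost
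substrings comes from~\cite{lou}. So does the observation that, at a fixed
offset, each $k$-mer produces exactly one $k$-mer; there it is extracted from
the case analysis, while here it is the starting point. A nonnegative matrix
with constant column sums, like our $P$, is central to~\cite{elishco}.
Absorbing noise into the tail of a convergent series is a standard device. The
principle behind the inequality, that averaging keeps limit points within a
convex hull, is Knopp's kernel theorem~\cite[Chapter~III]{hardy} and was
applied to iterations by Mann~\cite{mann}. Finally, the binomial
estimate~\eqref{eq:binom} is classical; see~\cite{foguel,cominetti}. Our
contribution is to combine these ideas so that they replace the dynamical
analysis in both systems.

Section~\ref{sec:pre} describes the models, and Section~\ref{sec:convex} proves
the inequality. We apply it to TDS systems in Section~\ref{sec:TDS}, where we
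also recover the entropy bound of~\cite{lou}, and to ID systems in
Section~\ref{sec:ID}. Section~\ref{sec:con} concludes.

\section{Notation and Preliminaries\label{sec:pre}}

We largely keep the notation of~\cite{lou}. The alphabet $\cA$ is finite and
has at least two symbols. A string $\bu=u_1u_2\dotsm$ has length $|\bu|$, and
$\bu_{i,j}$ stands for $u_i\dotsm u_{i+j-1}$.

A system starts from a nonempty circular string $\bs_0$ with a marked origin.
It is governed by a probability distribution $q=(q_0,\dotsc,q_{M-1})$ with
$q_0<1$. To obtain $\bs_{n+1}$ from $\bs_n$, we draw $\ell_n$ from $q$ and
choose a position of $\bs_n$ uniformly, with fresh independent randomness for
each choice. If $\ell_n=0$, the symbol at that position is replaced by a
uniformly chosen different symbol. Otherwise the $\ell_n$ symbols starting
there, called the \emph{template}, are copied. In a TDS system, the copy is
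inserted right after the template. In an ID system, $q_0=0$ and the copy is
inserted into a uniformly chosen gap between adjacent symbols, independent of
the template. We write $\cF_n$ for the $\sigma$-field generated by the first
$n$ mutations.

The length $L_n=|\bs_n|$ satisfies $L_{n+1}=L_n+\ell_n$. By the strong law of
large numbers, $L_n/n\to\sum_\ell\ell q_\ell>0$, so almost surely
\begin{equation}\label{eq:steps}
L_n\to\infty,\qquad \sum_n\frac1{L_n}=\infty,\qquad
\sum_n\frac1{L_n^2}<\infty.
\end{equation}

A \emph{window} is a run of consecutive positions. The circle $\bs_n$ has $L_n$
windows of each length; a window or template longer than the circle wraps
around it. Let $\mu_n^\bu$ be the number of windows that read $\bu$, and let
$x_n^\bu=\mu_n^\bu/L_n$. Thus, given $\cF_n$, \emph{a window of length $|\bu|$
at a fixed offset from a uniformly chosen position reads $\bu$ with probability
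$x_n^\bu$}. For a finite set $U$ of nonempty strings, the vectors $\bmu_n$ and
$\bx_n$ collect these counts and frequencies over $\bu\in U$.

We use the norm $\|\bz\|=\sum_{\bu}|z^\bu|$ and the operator norm it induces. A
matrix is \emph{stochastic} if it is nonnegative and its columns sum to $1$.
Such a matrix has norm $1$.

We need the martingale convergence theorem in the following
form~\cite[Section~12.13]{williams}. Let $X_n$ be bounded real random variables
such that $X_n$ is $\cF_{n+1}$-measurable and $\ev[X_n|\cF_n]=0$. If
$\sum_n\ev[X_n^2|\cF_n]<\infty$ almost surely, then $\sum_nX_n$ converges
almost surely.

\section{A Convexity Inequality for Duplication Systems\label{sec:convex}}

This section applies to both kinds of systems and to any $U$. Define
\[
\bxi_n=\bmu_{n+1}-\bmu_n-\ell_n\bx_n,\qquad \bh_n=\ev[\bxi_n|\cF_n].
\]
Then $\bx_{n+1}-\bx_n=\bxi_n/L_{n+1}$, and we call $\bh_n$ the \emph{drift}. A
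mutation affects a bounded number of windows of each length, so $\bxi_n$ and
$\bh_n$ are bounded by a constant that depends only on $U$ and $M$. We first
remove the noise.

\begin{lem}\label{lem:noise}
Almost surely, there is a sequence $\by_n$ with $\by_n-\bx_n\to0$ and
$\by_{n+1}=\by_n+\bh_n/L_n$ for all $n$.
\end{lem}
\begin{IEEEproof}
We have
\begin{equation}\label{eq:error}
\bx_{n+1}-\bx_n-\frac{\bh_n}{L_n}
=\frac{\bxi_n-\bh_n}{L_n}-\Bigl(\frac1{L_n}-\frac1{L_{n+1}}\Bigr)\bxi_n .
\end{equation}
Each coordinate of the first term on the right is a martingale difference with
conditional variance $O(L_n^{-2})$. By~\eqref{eq:steps}, these terms form an
almost surely convergent series. The second terms are absolutely summable,
because $\bxi_n$ is bounded and its coefficients are nonnegative and telescope.
Let $\by_n$ be $\bx_n$ plus the sum of~\eqref{eq:error} over the indices
$n,n+1,\dotsc$. This sequence has both properties.
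\end{IEEEproof}

\begin{thm}\label{thm:convex}
Almost surely, for all convex $f\colon\mathbb{R}^U\to\mathbb{R}$ and all $c>0$
simultaneously,
\begin{equation}\label{eq:convex}
\limsup_{n\to\infty}f(\bx_n)\le\limsup_{n\to\infty}f(\bx_n+\bh_n/c).
\end{equation}
\end{thm}
\begin{IEEEproof}
Fix an outcome for which~\eqref{eq:steps} and Lemma~\ref{lem:noise} hold. As
$f$ is uniformly continuous on bounded sets, we may replace $\bx_n$ by $\by_n$
on both sides of~\eqref{eq:convex}. Let $R$ be any number larger than the right
side. For all large $n$, we have $f(\by_n+\bh_n/c)\le R$, and
\[
\by_{n+1}=\Bigl(1-\frac c{L_n}\Bigr)\by_n+\frac c{L_n}\,(\by_n+\bh_n/c)
\]
is a convex combination. For these $n$,
\[
f(\by_{n+1})-R\le\Bigl(1-\frac c{L_n}\Bigr)\bigl(f(\by_n)-R\bigr).
\]
Since $\sum_n1/L_n=\infty$, the product of the factors $1-c/L_n$ tends to $0$.
Iterating therefore gives $\limsup_nf(\by_n)\le R$.
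\end{IEEEproof}

The exceptional null set does not involve $f$, so $f$ may be chosen after the
outcome is known.

\section{Tandem Duplication with Substitution\label{sec:TDS}}

We now consider a TDS system and take $U=\cA^k$ with $k\ge M$, so that $\bx_n$
is a probability vector. Shorter strings need no separate treatment, since
their frequencies are sums of coordinates of $\bx_n$. We compute the drift,
find the limit, and then bound the entropy.

\subsection{Definitions}

A deterministic or random map from $\cA^k$ to itself acts on distributions by a
stochastic matrix. For $1\le i\le k$, let $S_i$ be the matrix of the map that
replaces the $i$th symbol by a uniformly chosen different one. For
$1\le\ell,b\le k-1$, let $D_{\ell,b}$ be the matrix of the map
\begin{equation}\label{eq:map}
\bv\mapsto\bv_{m-b+1,b}\,\bv_{m-\ell+1,k-b},\qquad m=\max(b,\ell).
\end{equation}
In words, we regard the $\ell$ symbols of $\bv$ ending at position $m$ as a
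template. We write down the $b$ symbols that end where the template ends,
followed by the $k-b$ symbols that start where it starts. Both pieces lie
within $\bv$ because $\max(b,\ell)=m\le\min(k,b+\ell)$. Finally, set
\begin{equation}\label{eq:A}
A=q_0\sum_{i=1}^{k}(S_i-I)
+\sum_{\ell=1}^{M-1}q_\ell\sum_{b=1}^{k-1}(D_{\ell,b}-I).
\end{equation}

\subsection{Evolution of $k$-mer Frequencies}

\begin{thm}\label{thm:driftTDS}
In a TDS system, $\bh_n=A\bx_n$ whenever $L_n\ge k$.
\end{thm}

As an illustration, let $k=4$ and $\ell=3$. For $b=1,2,3$, the
map~\eqref{eq:map} sends $\bv$ to $v_3v_1v_2v_3$, $v_2v_3v_1v_2$, and
$v_1v_2v_3v_1$. Hence a duplication of length $3$ creates on average
$x_n^{\mathsf{CGA}}+x_n^{\mathsf{GAC}}+x_n^{\mathsf{ACG}}$ occurrences of
$\mathsf{ACGA}$.

\begin{IEEEproof}
Condition on $\cF_n$ and on $\ell_n=\ell$, and consider windows of length $k$.
If $\ell=0$, only the $k$ windows containing the chosen position change. The
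one that has this position in its $i$th place has distribution $\bx_n$ before
the substitution and $S_i\bx_n$ after it. So the mean of $\bxi_n$ is
$\sum_i(S_i-I)\bx_n$.

If $\ell\ge1$, read the circle $\bs_n$ as $\bt\bw$, where $\bt$ is the
template. Cutting $\bs_{n+1}$ between the template and the copy gives the
linear string $\bt\bw\bt$. This string has $L_n-(k-1-\ell)\le L_n$ windows.
They read the same as the windows of $\bs_n$ at as many consecutive starting
positions, beginning with the start of $\bt$. The other $k-1-\ell$ windows of
$\bs_n$ are lost, and each of them has distribution $\bx_n$.

The windows gained are the $k-1$ windows of $\bs_{n+1}$ that straddle the cut.
The one with $b$ symbols before the cut consists of the last $b$ symbols of
$\bt\bw\bt$ followed by its first $k-b$ symbols. It is thus the image
under~\eqref{eq:map} of the window of $\bs_n$ in which $\bt$ ends at position
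$m$, and it has distribution $D_{\ell,b}\bx_n$. So the mean of $\bxi_n$ is
\[
\sum_{b=1}^{k-1}D_{\ell,b}\bx_n-(k-1-\ell)\bx_n-\ell\bx_n
=\sum_{b=1}^{k-1}(D_{\ell,b}-I)\bx_n .
\]
Averaging over $\ell$ gives $\bh_n=A\bx_n$.
\end{IEEEproof}

\subsection{The Limits of Substring Frequencies}

\begin{thm}\label{thm:TDS}
In a TDS system with $q_0<1$, and for every $k\ge M$, the vector $\bx_n$ of
$k$-mer frequencies converges almost surely to a possibly random point
$\bx_\infty$ of the null space of $A$.
\end{thm}
\begin{IEEEproof}
The coefficients of the matrices $S_i$ and $D_{\ell,b}$ in~\eqref{eq:A} add up
to at most $k$, so $Q=I+A/k$ is stochastic. Let $P=I+A/(2k)=(I+Q)/2$. By the
binomial theorem,
\[
AP^j=\frac k{2^j}(Q-I)(I+Q)^j
=\frac k{2^j}\sum_{i=0}^{j+1}\left[\binom j{i-1}-\binom ji\right]Q^i .
\]
The binomial coefficients rise from $0$ to their maximum and fall back to $0$,
so the absolute values of the brackets add up to twice that maximum. Since
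$\|Q^i\|=1$,
\begin{equation}\label{eq:binom}
\|AP^j\|\le\frac{2k}{2^j}\binom j{\lfloor j/2\rfloor}\to0
\qquad\text{as }j\to\infty.
\end{equation}

Put $\rho_j=\limsup_n\|AP^j\bx_n\|$. By Theorem~\ref{thm:driftTDS}, we have
$\bx_n+\bh_n/(2k)=P\bx_n$ for large $n$. Theorem~\ref{thm:convex}, with $c=2k$
and $f(\bz)=\|AP^j\bz\|$, then gives $\rho_j\le\rho_{j+1}$. Hence
$\rho_0\le\rho_j\le\|AP^j\|$ for every $j$, and so $\rho_0=0$. Every limit
point of the bounded sequence $\bx_n$ therefore lies in the null space of $A$.

It remains to show that any two limit points $\bx,\bx'$ coincide. Both are
limit points of the sequence $\by_n$ of Lemma~\ref{lem:noise}, whose increments
eventually lie in the range of $A$. So $\bx-\bx'=A\bz$ for some $\bz$. As $P$
fixes the null space of $A$ pointwise, $\bx-\bx'=P^jA\bz=AP^j\bz$ for every
$j$, and~\eqref{eq:binom} gives $\bx=\bx'$.
\end{IEEEproof}

\begin{rem}
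The matrix in~\cite[Theorem~9]{lou} is defined as a matrix $A'$ that expresses
the drift as $\bh_n=A'\bx_n$. Any such matrix satisfies
$A'\bx_n=A\bx_n\to0$, so that theorem follows without a comparison of entries.
It asserts convergence to the null space as a set, for which the last paragraph
of the proof is not needed.
\end{rem}

If $q_0>0$, substitutions lead from every $k$-mer to every other. Then $Q$ is
irreducible, and $\bx_\infty$ is its unique stationary distribution regardless
of $\bs_0$. For example, take $\cA=\{0,1\}$, $k=2$, $q_0=\alpha$, and
$q_1=1-\alpha$, and let $\theta=x_\infty^{01}+x_\infty^{10}$. Each $S_i$ turns
the mass $\theta$ on $\{01,10\}$ into $1-\theta$, and $D_{1,1}$ turns it into
$0$. Thus $A\bx_\infty=0$ yields $2\alpha(1-2\theta)=(1-\alpha)\theta$, or
$\theta=2\alpha/(1+3\alpha)$, in agreement with~\cite{lou}.

\subsection{Bounds on Entropy}

For completeness, we derive the entropy bound~\cite[Theorem~10]{lou}. The
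counting argument is the one given there, except that conditioning on $L_n$
saves a concentration inequality.

Take logarithms and the Shannon entropy $H$ to base $|\cA|$, and let
$\cH_\infty=\limsup_nH(\bs_n)/\ev[L_n]$. For a set $\Gamma$ of distributions on
$\cA^k$, let $N_\epsilon(m)$ count the strings of length $m$ whose $k$-mer
frequency vector is within distance $\epsilon$ of $\Gamma$. The capacity of
$\Gamma$ is
$\ccap(\Gamma)=\lim_{\epsilon\to0^+}\limsup_m\frac1m\log N_\epsilon(m)$.

\begin{thm}
In either system and for any $k$, if the $k$-mer frequency vector converges
almost surely to the set $\Gamma$, then $\cH_\infty\le\ccap(\Gamma)$.
\end{thm}
\begin{IEEEproof}
The hypothesis provides arbitrarily long strings close to $\Gamma$, so
$\ccap(\Gamma)\ge0$. Given $\kappa>\ccap(\Gamma)$, choose $\epsilon,C>0$ with
$\log N_\epsilon(m)\le\kappa m+C$ for all $m$. Let $Z_n$ be the indicator that
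$\bx_n$ is farther than $\epsilon$ from $\Gamma$. The pair $(L_n,Z_n)$ takes at
most $2(Mn+1)$ values, and conditioning on it gives
\[
H(\bs_n)\le\log\bigl(2(Mn+1)\bigr)+\kappa\,\ev[L_n]+C+(L_0+Mn)\Pr(Z_n=1).
\]
Since $\Pr(Z_n=1)\to0$ and $\ev[L_n]$ grows linearly, $\cH_\infty\le\kappa$.
\end{IEEEproof}

For a TDS system, Theorem~\ref{thm:TDS} allows us to take for $\Gamma$ the
probability vectors in the null space of $A$.

\section{Interspersed Duplication\label{sec:ID}}

We next consider an ID system and take $U=\bigcup_{i=1}^k\cA^i$, with $k$
arbitrary. A \emph{splitting} of $\bu$ is a pair $(\bv,\bw)$ of nonempty
strings such that deleting one occurrence of the substring $\bv$ from $\bu$
leaves $\bw$. We need only the form of the drift, and not its coefficients.

\begin{thm}\label{thm:driftID}
In an ID system with $L_n\ge k$, we have $h_n^a=0$ for $a\in\cA$. For $\bu\in U$
with $|\bu|\ge2$,
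\[
h_n^\bu=\sum_{(\bv,\bw)}c_{\bv,\bw}\bigl(x_n^\bv x_n^\bw-x_n^\bu\bigr),
\]
where the sum is over the splittings of $\bu$, and the constants
$c_{\bv,\bw}\ge0$ depend only on $\bu$ and $q$ and are not all zero.
\end{thm}

For instance, when $q_1=1$,
\[
h_n^{\mathsf{ACT}}=x_n^{\mathsf A}x_n^{\mathsf{CT}}
+x_n^{\mathsf C}x_n^{\mathsf{AT}}+x_n^{\mathsf T}x_n^{\mathsf{AC}}
-3x_n^{\mathsf{ACT}}.
\]

\begin{IEEEproof}
Let $\bu\in U$ have length $r\ge1$. Condition on $\cF_n$ and on $\ell_n=\ell$,
and consider windows of length $r$. We lose the $r-1$ windows of $\bs_n$ that
straddle the chosen gap, each of which reads $\bu$ with probability $x_n^\bu$.
We gain the $r-1+\ell$ windows of $\bs_{n+1}$ that meet the copy. The mean of
$\xi_n^\bu$ is therefore the sum, over the gained windows, of
\[
\Pr(\text{the window reads }\bu)-x_n^\bu .
\]

A window inside the copy reads the same as a window of $\bs_n$ at a fixed
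offset from the start of the template, so it contributes $0$. Any other gained
window reads $\bu$ exactly when its part in the copy reads $\bv$ and its
remaining symbols read $\bw$, for a splitting $(\bv,\bw)$ determined by $\ell$
and the offset of the window. The first part comes from a window of $\bs_n$ at
a fixed offset from the template. The remaining symbols form a window of
$\bs_n$ at a fixed offset from the gap. The template and the gap are
independent, so the contribution is $x_n^\bv x_n^\bw-x_n^\bu$. Windows of this
second kind exist if and only if $r\ge2$. Averaging over $\ell$ finishes the
proof.
\end{IEEEproof}

\begin{thm}\label{thm:ID}
In an ID system, $\bx_n$ converges almost surely, and its limit satisfies
\[
x_\infty^\bu=\prod_{i=1}^{|\bu|}x_\infty^{u_i}\qquad\text{for all }\bu\in U.
\]
\end{thm}
\begin{IEEEproof}
For $a\in\cA$, the coordinate $y_n^a$ in Lemma~\ref{lem:noise} is eventually
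constant by Theorem~\ref{thm:driftID}, so $x_n^a$ has a limit $x_\infty^a$. Put
$p(\bu)=\prod_ix_\infty^{u_i}$. We prove $x_n^\bu\to p(\bu)$ by induction on
$|\bu|$.

Let $|\bu|\ge2$. For each splitting of $\bu$, the induction hypothesis gives
$x_n^\bv x_n^\bw\to p(\bv)p(\bw)=p(\bu)$. With $c=\sum c_{\bv,\bw}>0$,
Theorem~\ref{thm:driftID} shows that for large $n$,
\[
x_n^\bu+\frac{h_n^\bu}{c}
=\sum_{(\bv,\bw)}\frac{c_{\bv,\bw}}{c}\,x_n^\bv x_n^\bw ,
\]
which tends to $p(\bu)$. Theorem~\ref{thm:convex} with
$f(\bz)=|z^\bu-p(\bu)|$ now gives $x_n^\bu\to p(\bu)$.
\end{IEEEproof}

\section{Conclusion\label{sec:con}}

We obtained both convergence theorems of~\cite{lou} from
inequality~\eqref{eq:convex}, by iterating it for tandem duplications with
substitutions and by induction on length for interspersed duplications. The
inequality requires only that each mutation change a bounded number of windows
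and that the lengths be nondecreasing and satisfy~\eqref{eq:steps}. In
particular, the drift need not be Lipschitz, or even a function of $\bx_n$. It
may therefore be useful for mutation models in which the drift of the $k$-mers
involves longer strings. The argument as given is qualitative, and it addresses
neither the speed of convergence nor the problem, raised in~\cite{lou}, of
bounding the entropy from below.

\end{document}
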